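\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Aut}{\on{Aut}}
\nc{\Hom}{\on{Hom}}
\nc{\HN}{\on{HN}}
\nc{\coef}{\on{coeff}}
\nc{\dr}{{\on{dR}}}
\nc{\ca}{{\check\alpha}}
\nc{\BA}{{\mathbb A}}
\nc{\BG}{{\mathbb G}}
\nc{\BQ}{{\mathbb Q}}
\nc{\BZ}{{\mathbb Z}}
\nc{\CB}{{\mathcal B}}
\nc{\CalD}{{\mathcal D}}
\nc{\CF}{{\mathcal F}}
\nc{\CM}{{\mathcal M}}
\nc{\CN}{{\mathcal N}}
\nc{\CO}{{\mathcal O}}
\nc{\CP}{{\mathcal P}}
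\nc{\CQ}{{\mathcal Q}}
\nc{\CS}{{\mathcal S}}
\nc{\CU}{{\mathcal U}}
\nc{\CV}{{\mathcal V}}
\nc{\CW}{{\mathcal W}}
\nc{\CY}{{\mathcal Y}}
\nc{\CZ}{{\mathcal Z}}
\nc{\fb}{{\mathfrak b}}
\nc{\fg}{{\mathfrak g}}
\nc{\fh}{{\mathfrak h}}
\nc{\fm}{{\mathfrak m}}
\nc{\ft}{{\mathfrak t}}

\begin{document}

\title[Optimal compact generation on $\Bun_G$]{The optimal form of compact generation for D-modules on the stack of $G$-bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a reductive group and $X$ a curve of genus $g\ge 2$ in characteristic $0$. Drinfeld and Gaitsgory proved that $\Dmod(\Bun_G)$ is compactly generated by showing that sufficiently deep Harder--Narasimhan truncations of $\Bun_G$ are co-truncative. We find all co-truncative open substacks. They are the unions of the truncations indexed by the integral coweights $\theta$ such that $\langle\theta,\ca\rangle\ge(2g-2)\on{ht}(\ca)-1$ for every positive root $\ca$. For any open $V\subset\Bun_G$ we also determine exactly how far into the Harder--Narasimhan stratification compact objects must reach in order to detect all D-modules that are non-zero on $V$. The lower bounds come from the quantized Hitchin system.
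\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The main result}

Fix an algebraically closed field $k$ of characteristic $0$, a connected reductive group $G$, and a smooth complete connected curve $X$ over $k$ of genus $g$. Unless we say otherwise, $g\ge 2$; the simpler case $g\le 1$ is settled in Remark~\ref{r:low genus}.

\sssec{}

An open substack $j:U\hookrightarrow\Bun_G$ is \emph{co-truncative} if the restriction functor $j^*$ on D-modules has a left adjoint $j_!$. Drinfeld and Gaitsgory \cite{DG2} showed that $\Bun_G$ is covered by quasi-compact co-truncative open substacks, and deduced that $\Dmod(\Bun_G)$ is compactly generated.

Their precise result \cite[Theorem 9.1.2]{DG2} concerns the substack $\Bun_G^{(\le\theta)}$ of bundles whose Harder--Narasimhan coweight is at most a given rational coweight $\theta$. It says that this substack is co-truncative if
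\begin{equation} \label{e:DG}
\langle\theta,\ca_i\rangle\ge 2g-2\quad\text{for every simple root }\ca_i.
\end{equation}
We replace this sufficient condition by a complete classification.

\sssec{}

For a dominant \emph{integral} coweight $\theta$, let $\CU_\theta$ be the connected component of $\Bun_G^{(\le\theta)}$ that contains the bundles induced from $T$-bundles of degree $\theta$, where $T$ is the maximal torus. Let $\Theta$ be the set of integral coweights $\theta$ such that
\begin{equation} \label{e:Theta}
\langle\theta,\ca\rangle\ge(2g-2)\cdot\on{ht}(\ca)-1\quad\text{for every positive root }\ca,
\end{equation}
where $\on{ht}$ is the height. All such coweights are dominant and regular.

\begin{thm} \label{t:main}
An open substack of $\Bun_G$ is co-truncative if and only if it is a union of substacks $\CU_\theta$ with $\theta\in\Theta$. In particular, for a dominant integral coweight $\theta$, the substack $\CU_\theta$ is co-truncative if and only if \eqref{e:Theta} holds.
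\end{thm}

The open substack in the theorem is arbitrary: it is not assumed to be a union of Harder--Narasimhan strata.

\sssec{}

Theorem~\ref{t:main} contains the result of \cite{DG2}, see Remark~\ref{r:contains}. For $SL_2$ it shows that the bound \eqref{e:DG} is sharp. In higher rank it gives new co-truncative substacks.

For example, set $\eta:=(2g-2)\rho$, where $\rho$ is the half-sum of the positive coroots. For $G=GL_4$ the substack $\CU_{\eta+(0,0,1,1)}$ is co-truncative. On the other hand, every substack of bundles of degree $2$ provided by \eqref{e:DG} contains the strictly larger substack $\CU_{\eta+(0,1,0,1)}$.

For vector bundles the answer can be stated without inequalities.

\begin{cor} \label{c:GLn}
An open substack $U\subset\Bun_{GL_n}$ is co-truncative if and only if the property of belonging to $U$ depends only on the ranks and degrees of the indecomposable summands of a bundle.
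\end{cor}

\ssec{Where the compact generators live}

\sssec{}

An object of $\Dmod(\Bun_G)$ is \emph{$!$-extended} from an open substack $U$ if it is left orthogonal to all objects that vanish on $U$. Every compact object is $!$-extended from some quasi-compact $U$, see \cite[Proposition 2.3.7]{DG2}.

Given open substacks $U$ and $V$, let us say that $U$ \emph{controls} $V$ if every $\CM\in\Dmod(\Bun_G)$ with $\CM|_V\ne0$ receives a non-zero morphism from a compact object that is $!$-extended from $U$. Compact generation is the statement that $\Bun_G$ controls itself. Its quantitative form asks how small $U$ can be for a given $V$.

\sssec{}

We will see that for each $G$-bundle $E$, among the substacks $\CU_\theta$ with $\theta\in\Theta$ there is a smallest one containing $E$. We denote its index by $\theta(E)$. It is obtained from the Harder--Narasimhan coweight of $E$ by minimizing a quadratic function over the lattice points of a cone.

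\begin{thm} \label{t:control}
Let $V\subset\Bun_G$ be any open substack, and let $U$ be an open union of Harder--Narasimhan strata. Then $U$ controls $V$ if and only if $U$ contains $\CU_{\theta(E)}$ for every $E\in V$.
\end{thm}

So the bound \eqref{e:Theta} is a feature of compact generation itself, and no other way of constructing compact objects can improve it.

\ssec{The method, and earlier work}

\sssec{}

The ``if'' parts of both theorems use the truncative substacks constructed in \cite{DG2}. What we add there is combinatorial: the Langlands retraction of \cite[Appendix B]{DG2} is replaced by an integral version of it.

\sssec{}

The main work is in the ``only if'' parts. If $j_!$ exists, then $j^*$ commutes with infinite products. So we look for a D-module with small support such that a product of its copies has dense support.

We take the $\delta$-module of a particular split bundle. A weight computation shows that it is a quotient of the D-module $\CP$ of critically twisted differential operators. The image of $\CP$ in a suitable product of copies of $\delta$ inherits an action of the quantized Hitchin Hamiltonians of Beilinson and Drinfeld \cite{BD}. Its singular support is therefore invariant under the Hitchin flows, and this forces its support to be everything.

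\sssec{}

It is observed in \cite[Sect. 6.1.3]{DG2} that some shallow strata for $SL_2$ are not truncative. That observation rests on the absence of truncative subschemes in a scheme. It does not apply near the bound \eqref{e:DG}, where the automorphism groups are large.

Since \cite{DG2}, Nam \cite{Na} has extended compact generation to Iwahori level structures, and Kashyap \cite{Ka} has shown that it fails for principal level structures. The semiorthogonal decomposition of $\Dmod(\Bun_G)$ that results from \cite{DG2} is discussed in \cite{BPT}.

Two of our ingredients have appeared in other contexts. After a shift by $\eta$, condition \eqref{e:Theta} is the one in Broer's vanishing theorem \cite{Br}, which we do not use. The Higgs fields of Lemma~\ref{l:onto} are minuscule Hecke transforms of the Hitchin section, studied for $GL_n$ by Hausel and Hitchin \cite{HH}.

\ssec{Open questions}

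We do not treat parabolic level structures. Nor do we treat twisted D-modules at a general level, where the quantized Hamiltonians are not available. It would be interesting to find the analog of Theorem~\ref{t:main} in both settings.

\ssec{Organization of the paper}

Sect.~\ref{s:recoll} lists the facts that we take from \cite{DG2}. In Sect.~\ref{s:strat} we construct a stratification of $\Bun_G$ indexed by $\Theta$. In Sect.~\ref{s:proof} we deduce the main results from two key propositions, which are proved in Sects.~\ref{s:split} and~\ref{s:spread}.

\ssec{Conventions and notation}

We follow \cite{DG2} for DG categories, stacks and D-modules. In particular, QCA means quasi-compact with affine automorphism groups. Points are $k$-points. A D-module has \emph{dense support} if it is non-zero on every non-empty open substack.

We fix $T\subset B\subset G$; parabolic and Levi subgroups are standard. We write $\Lambda_G$ for the coweight lattice, $Q$ for the coroot lattice, $W$ for the Weyl group, and $\Gamma_G$ for the set of vertices of the Dynkin diagram. Coroots are denoted by $\alpha$ and roots by $\ca$. For $\beta\in Q\otimes\BQ$, the coefficient of $\alpha_i$ in $\beta$ is $\coef_i(\beta)$. We write $\lambda\le\mu$ if $\mu-\lambda$ is a non-negative rational combination of simple coroots.

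A $G$-bundle is \emph{split of degree $\mu$} if it is induced from a $T$-bundle of degree $\mu$. Its Harder--Narasimhan coweight is then the dominant $W$-conjugate $\mu^+$ of $\mu$.

\section{Recollections} \label{s:recoll}

In this section the genus is arbitrary.

\ssec{Truncativeness}

A locally closed substack $i:\CZ\hookrightarrow\CY$ of a QCA stack is \emph{truncative} if $i^!$ preserves compactness. For $\CY$ not quasi-compact, this is required on each quasi-compact open substack. We will use the following facts.

\begin{enumerate}
\item[(T1)] A closed substack is truncative if and only if its complement is co-truncative. In this case, any product of objects supported on it is again supported on it. If $i$ is a truncative locally closed embedding, then $i_{\dr,*}$ has a left adjoint, and so commutes with products. See \cite[Proposition 3.1.2 and Sect. 3.8.5]{DG2}.

\item[(T2)] Truncativeness is preserved by base change along locally closed embeddings and along schematic \'etale morphisms \cite[Lemmas 3.6.9 and 3.6.10]{DG2}.

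\item[(T3)] A locally closed substack that is a finite union of truncative substacks is truncative \cite[Proposition 3.7.2]{DG2}.
\end{enumerate}

\ssec{Reduction theory}

\sssec{} \label{sss:components}

The stack $\Bun_G$ is smooth, and its connected components are indexed by the cosets $c\in\Lambda_G/Q$. Let $M$ be a Levi subgroup, and let $\CB$ be a connected component of $\Bun_M$ lying over $c$. Its \emph{degree} is a rational coweight $\lambda$ of the center of $M$, see \cite[Sect. 7.2]{DG2}. Namely, $\lambda$ is the projection, along the coroots of $M$, of any coweight representing $\CB$.

It follows that for $\mu\in c$ we have $\mu-\lambda\in Q\otimes\BQ$, and
\begin{equation} \label{e:integral}
\coef_i(\mu-\lambda)\in\BZ\quad\text{for }i\notin\Gamma_M.
\end{equation}
The $M$-bundles that are split of degree $\mu$ belong to $\CB$ if and only if all these integers vanish. In particular, $\CB$ is determined by $\lambda$ and $c$.

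\sssec{} \label{sss:HN}

We write $\HN(E)$ for the Harder--Narasimhan coweight of $E$. By a \emph{Harder--Narasimhan stratum} we mean a non-empty intersection of the locus $\HN=\lambda$ with a connected component of $\Bun_G$.

Let $P$ be the parabolic whose Levi $M$ has $\Gamma_M=\{i\mid\langle\lambda,\ca_i\rangle=0\}$. By \cite[Theorem 7.4.3]{DG2} and Sect.~\ref{sss:components}, such a stratum is isomorphic to $\Bun_P\times_{\Bun_M}\CV$, where $\CV$ is the semistable locus in one component of $\Bun_M$ of degree $\lambda$. We denote by $\mathsf q$ the projection of the stratum to $\CV$, and by $\iota$ the section of $\mathsf q$ given by $M\subset P$.

For any parabolic, every $P$-bundle specializes to the $P$-bundle induced from its associated $M$-bundle, see \cite[Sect. 11.2]{DG2}.

\section{A stratification indexed by $\Theta$} \label{s:strat}

\ssec{Some lattice geometry}

\sssec{}

Choose a $W$-invariant scalar product on $\Lambda_G\otimes\BQ$, and put
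$$q(\mu):=(\mu-\eta,\mu-\eta).$$
For a positive coroot $\alpha$ we have
\begin{equation} \label{e:q}
q(\mu\pm\alpha)-q(\mu)=(\alpha,\alpha)\cdot\bigl(1\pm\langle\mu-\eta,\ca\rangle\bigr).
\end{equation}
Since $\langle\rho,\ca\rangle=\on{ht}(\ca)$, a coweight $\theta\in\Lambda_G$ lies in $\Theta$ if and only if $q(\theta+\alpha)\ge q(\theta)$ for all positive coroots $\alpha$.

\begin{lem} \label{l:sum}
If $\theta\in\Theta$ and $\beta$ is a sum of positive coroots, then $2(\theta-\eta,\beta)\ge-(\beta,\beta)$.
\end{lem}

\begin{proof}
Write $\beta=\sum\beta_a$ with as few positive coroots $\beta_a$ as possible. Then $(\beta_a,\beta_b)\ge0$, because otherwise $\beta_a+\beta_b$ would be a coroot. Hence
$$2(\theta-\eta,\beta)\ge-\sum_a(\beta_a,\beta_a)\ge-(\beta,\beta).\qedhere$$
\end{proof}

\sssec{}

For $\theta\in\Theta$ set
$$I(\theta):=\{i\in\Gamma_G\mid\langle\theta,\ca_i\rangle\le2g-2\}.$$
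We write $\lambda\preceq\theta$ if $\theta-\lambda$ is a non-negative rational combination of the $\alpha_i$ with $i\in I(\theta)$.

\begin{lem} \label{l:compare}
Let $\theta\in\Theta$, $\lambda\preceq\theta$ and $\lambda\le\theta'$. Suppose that either $\theta'\in\Theta\cap(\theta+Q)$, or $\theta'$ is a rational coweight satisfying \eqref{e:DG}. Then $\theta\le\theta'$.
\end{lem}

\begin{proof}
Write $\theta-\theta'=\beta-\gamma$, where $\beta$ and $\gamma$ are non-negative combinations of disjoint sets of simple coroots. Then $(\gamma,\beta)\le0$. Since $\theta-\theta'\le\theta-\lambda$, only the $\alpha_i$ with $i\in I(\theta)$ occur in $\beta$, so $(\theta-\eta,\beta)\le0$. Therefore
$$(\theta'-\eta,\beta)=(\theta-\eta,\beta)-(\beta,\beta)+(\gamma,\beta)\le-(\beta,\beta).$$
In the first case the left-hand side is at least $-(\beta,\beta)/2$, by Lemma~\ref{l:sum}. In the second case it is non-negative. In both cases $\beta=0$.
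\end{proof}

\begin{prop} \label{p:theta}
Let $E$ be a $G$-bundle in the component $c$. There is a unique $\theta(E)\in\Theta\cap c$ such that $\HN(E)\preceq\theta(E)$. It is the least element of $\Theta\cap c$ that is $\ge\HN(E)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:compare}, only existence has to be proved. Put $\lambda=\HN(E)$. Consider the points at which $q$ attains its minimum on $\{\mu\in c\mid\mu\ge\lambda\}$, and let $\theta$ be minimal among them with respect to $\le$. By \eqref{e:q}, $\theta\in\Theta$.

Let $a_i=\coef_i(\theta-\lambda)$. We must show that $a_i>0$ implies $i\in I(\theta)$.

If $a_i\ge1$, then $\theta-\alpha_i\ge\lambda$, so $q(\theta-\alpha_i)>q(\theta)$. By \eqref{e:q}, the integer $\langle\theta-\eta,\ca_i\rangle$ is less than $1$, as required.

If $0<a_i<1$, then $\langle\lambda,\ca_i\rangle=0$ by \eqref{e:integral} and Sect.~\ref{sss:HN}. Hence
$$\langle\theta,\ca_i\rangle=\langle\theta-\lambda,\ca_i\rangle\le2a_i<2\le2g-2.\qedhere$$
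\end{proof}

\begin{rem} \label{r:contains}
Let $\theta'$ satisfy \eqref{e:DG}. By Lemma~\ref{l:compare}, $\HN(E)\le\theta'$ implies $\theta(E)\le\theta'$. So $\Bun_G^{(\le\theta')}$ is a union of substacks $\CU_\theta$ with $\theta\in\Theta$.
\end{rem}

\ssec{The strata}

\sssec{}

For $\theta\in\Theta$, let $\CS_\theta$ be the locus of bundles $E$ with $\theta(E)=\theta$. By Proposition~\ref{p:theta}, $\CU_\theta$ is the union of the $\CS_{\theta'}$ with $\theta'\in\Theta\cap(\theta+Q)$ and $\theta'\le\theta$. In particular, $\CS_\theta$ is closed in $\CU_\theta$. We give it the reduced structure.

\sssec{} \label{sss:strata}

Let $P$ be the parabolic whose Levi $M$ has $\Gamma_M=I(\theta)$. Then $\CS_\theta$ is the intersection of a connected component of $\Bun_G$ with the locus $\HN\preceq\theta$. The latter is the substack denoted by $\Bun_G^{(S_\theta)}$ in \cite[Sect. 9.3.2]{DG2}. So \cite[Corollary 9.2.7, Proposition 9.2.2(a) and Lemma 11.3.4(ii)]{DG2} give the following.

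\begin{enumerate}
\item[(S1)] The substack $\CS_\theta$ is truncative.
\item[(S2)] We have $\CS_\theta\simeq\Bun_P\times_{\Bun_M}\CU^M_\theta$, where $\CU_\theta^M\subset\Bun_M$ is the analog of $\CU_\theta$ for $M$. In particular, $\CS_\theta$ is smooth and connected.
\item[(S3)] Every point of $\CS_\theta$ is induced from its image in $\CU_\theta^M$.
\end{enumerate}

\begin{cor} \label{c:if}
Any union of substacks $\CU_\theta$ with $\theta\in\Theta$ is co-truncative.
\end{cor}

\begin{proof}
Its complement is a union of strata $\CS_{\theta'}$, and only finitely many of them meet a given quasi-compact open substack. Apply (S1) and (T3).
\end{proof}

\sssec{}

An element $\theta\in\Theta$ has $I(\theta)=\Gamma_G$ if and only if $\theta=\eta-\nu$, where
\begin{equation} \label{e:minuscule}
0\le\langle\nu,\ca\rangle\le1\quad\text{for every positive root }\ca.
\end{equation}
Each coset of $Q$ contains exactly one such $\nu$. For these $\theta$ we have $\CS_\theta=\CU_\theta$; they index the open strata.

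\begin{rem}
Take $G=GL_n$ and a degree $d$ with $0<d<n$. The smallest substack given by \eqref{e:DG} is the union of the $\CS_{\eta+\mu}$ with $\eta+\mu\in\Theta$ and $\mu\le(d/n,\dots,d/n)$. For such $\mu$ we have $\mu_1\le0$ and $\mu_n\ge1$, so \eqref{e:Theta} says exactly that all entries of $\mu$ are $0$ or $1$. If $d$ is prime to $n$, then exactly one cyclic rotation of each sequence with $d$ ones and $n-d$ zeros is $\le(d/n,\dots,d/n)$. So this substack, which is a single stratum in \cite[Appendix B]{DG2}, breaks into $\frac1n\binom nd$ truncative strata.
\end{rem}

\section{Proof of the main theorems} \label{s:proof}

\ssec{Two key propositions}

The first proposition holds in any genus. It will be proved in Sect.~\ref{s:split}.

\begin{prop} \label{p:split}
A non-empty closed truncative substack of a Harder--Narasimhan stratum contains the image of the map $\iota$ from Sect.~\ref{sss:HN}.
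\end{prop}

The second one will be proved in Sect.~\ref{s:spread}.

\begin{prop} \label{p:spread}
For every $\theta\in\Theta$ there exists $\CN\in\Dmod(\CS_\theta)$ with the following properties:

\smallskip

\noindent{\em(a)} $\CN$ is supported on a closed substack all of whose points are split of degree $\theta$;

\smallskip

\noindent{\em(b)} some product of copies of $\CN$ has dense support in $\CS_\theta$.
\end{prop}

\begin{rem} \label{r:low genus}
If $g\le1$, then every Harder--Narasimhan stratum is truncative and $\iota$ is surjective, by \cite[Corollary 9.2.7 and Lemma 11.3.4(ii)]{DG2}. So by Proposition~\ref{p:split}, (T2) and (T3), the co-truncative open substacks are then exactly the open unions of Harder--Narasimhan strata.
\end{rem}

\ssec{Moving to the deepest stratum}

Let $\theta\in\Theta$.

\begin{defn}
A closed substack $\CZ\subset\CU_\theta$ is \emph{saturated} if for every $E\in\CZ$ there exist a Levi $M$ and a connected component of $\Bun_M$ of degree $\HN(E)$, a dense open part of which maps to $\CZ$.
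\end{defn}

A closed union of Harder--Narasimhan strata is saturated. By Proposition~\ref{p:split} and (T2), so is a closed truncative substack.

\begin{lem} \label{l:up}
A non-empty saturated closed substack $\CZ\subset\CU_\theta$ contains all split bundles of degree $\theta$.
\end{lem}

\begin{proof}
Let $\lambda$ be maximal among the finitely many coweights $\HN(E)$, $E\in\CZ$. Let $M$ and $\CB\subset\Bun_M$ be the corresponding Levi and connected component. Since $\CB$ is irreducible and $\CZ$ is closed, $\CZ$ contains every point of $\CU_\theta$ that is induced from $\CB$.

Let $\Pi=\{\mu\in\theta+Q\mid\mu^+\le\theta\}$. This is the set of weights of the irreducible representation of the dual group with highest weight $\theta$. Split bundles of degree $\mu\in\Pi$ lie in $\CU_\theta$.

\medskip

\noindent\emph{Step 1.} Choose $\mu\in\Pi$ minimal subject to the conditions
$$\coef_i(\mu-\lambda)\ge0\quad\text{for }i\notin\Gamma_M,$$
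which are satisfied by $\theta$. These coefficients are integers by \eqref{e:integral}. Let $J$ be the union of $\Gamma_M$ and the set of those $i\notin\Gamma_M$ for which the coefficient is positive.

For $i\in J$ we have $\langle\mu,\ca_i\rangle\le0$, since otherwise $\mu-\alpha_i$ would lie in $\Pi$ and satisfy the same conditions. Thus $\mu-\lambda$ lies in the span of the $\alpha_i$, $i\in J$, and is antidominant for this subsystem. So all its coefficients are non-positive, and $J=\Gamma_M$.

By Sect.~\ref{sss:components}, the split $M$-bundles of degree $\mu$ belong to $\CB$. Hence $\CZ$ contains all split bundles of degree $\mu$. The coweight $\lambda$ is the average of the orbit of $\mu$ under the Weyl group of $M$, so $\lambda\le\mu^+$. By maximality, $\lambda=\mu^+$. Thus $\lambda\in\Pi$, and $\CZ$ contains all split bundles of degree $\lambda$.

\medskip

\noindent\emph{Step 2.} Suppose that $\lambda\ne\theta$. Then $\lambda+\alpha_i\in\Pi$ for some $i$. Choose $x\in X$ and an effective divisor $D$ of degree $\langle\lambda,\ca_i\rangle+1$ not containing $x$. Since the Jacobian is divisible, there is a $T$-bundle $\CF$ of degree $\lambda$ with $\ca_i(\CF)\simeq\CO(D-x)$.

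Induce $\CF$ to the Levi of semisimple rank one attached to $i$. The line subbundle
$$\CO(-x)\hookrightarrow\CO(D-x)\oplus\CO$$
defines a new Borel reduction of this bundle. Its degree lies in $\lambda+\BZ\alpha_i$ and pairs with $\ca_i$ to $-\langle\lambda,\ca_i\rangle-2$. So the degree is $s_i(\lambda+\alpha_i)$, which belongs to $\Pi$.

Hence the $G$-bundle induced from $\CF$ specializes, inside $\CU_\theta$, to a split bundle of that degree. This is a point of $\CZ$ with Harder--Narasimhan coweight $(\lambda+\alpha_i)^+>\lambda$, contrary to the choice of $\lambda$.
\end{proof}

\ssec{Proof of Theorems~\ref{t:main} and~\ref{t:control}}

\sssec{} \label{sss:test}

Let $\theta\in\Theta$, let $i:\CS_\theta\hookrightarrow\Bun_G$ be the embedding, and let $\CN$ and $\prod\CN$ be as in Proposition~\ref{p:spread}. By (S1) and (T1),
$$\CM_\theta:=\prod i_{\dr,*}(\CN)\simeq i_{\dr,*}\Bigl(\prod\CN\Bigr).$$
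So $\CM_\theta$ is non-zero on every open substack that meets $\CS_\theta$. On the other hand, each factor $i_{\dr,*}(\CN)$ vanishes on every open substack that contains no split bundle of degree $\theta$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The ``if'' part is Corollary~\ref{c:if}. Conversely, let $U$ be co-truncative, $E\in U$ and $\theta=\theta(E)$. It suffices to show that $\CU_\theta\subset U$.

We have $\CM_\theta|_U\ne0$, and restriction to $U$ commutes with products. So $U$ contains a split bundle of degree $\theta$. The closed substack $\CU_\theta-U$ of $\CU_\theta$ is truncative, hence saturated. By Lemma~\ref{l:up}, it is empty.

For the last assertion, suppose that $\CU_\theta$ is a union of substacks $\CU_{\theta'}$ with $\theta'\in\Theta$. One of them contains a split bundle of degree $\theta$, and then $\theta\le\theta'\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:control}]
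Suppose that $U\supset\CU_{\theta(E)}$ for all $E\in V$, and let $\CM|_V\ne0$. Then $\CM$ is non-zero on one of these substacks, say $j:\CU_\theta\hookrightarrow\Bun_G$. The category $\Dmod(\CU_\theta)$ is compactly generated \cite[Theorem 8.1.1]{DG1}, so there is a non-zero map $\CM'\to j^*(\CM)$ with $\CM'$ compact. By Corollary~\ref{c:if}, the object $j_!(\CM')$ is defined. It is compact, is $!$-extended from $U$, and maps non-trivially to $\CM$.

Conversely, suppose that $U$ controls $V$. Let $E\in V$ and $\theta=\theta(E)$. Since $\CM_\theta|_V\ne0$, some object $!$-extended from $U$ maps non-trivially to $\CM_\theta$, and therefore to $i_{\dr,*}(\CN)$. So $i_{\dr,*}(\CN)|_U\ne0$, and $U$ contains a split bundle of degree $\theta$. The substack $\CU_\theta-U$ is a closed union of Harder--Narasimhan strata, hence saturated. By Lemma~\ref{l:up}, it is empty.
\end{proof}

\ssec{Proof of Corollary~\ref{c:GLn}}

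By the \emph{type} of a vector bundle we mean the multiset of pairs (rank, degree) of its indecomposable summands.

\sssec{}

For the ``only if'' part it suffices to show that $\theta(E)$ depends only on the type of $E$. We use induction on $n$. Let $E$ and $E'$ have the same type. If both lie in open strata, they lie in the same one.

Otherwise we can assume that $E\in\CS_\theta$ with $I(\theta)\ne\Gamma_G$. By (S2) and (S3), the points of $\CS_\theta$ are the sums $\bigoplus A_l$, where each $A_l$ runs through a fixed open stratum for a general linear group of rank less than $n$. Write $E$ in this form. Then $E'=\bigoplus A'_l$ with $A'_l$ of the same type as $A_l$. By induction, $A_l'$ lies in the same stratum as $A_l$, so $E'\in\CS_\theta$.

\sssec{}

Conversely, suppose that membership in $U$ depends only on the type, and that $U$ meets $\CS_\theta$. By Theorem~\ref{t:main}, it suffices to show that $\CU_\theta\subset U$.

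Since $U$ is open, it contains a point $\bigoplus A_l$ of $\CS_\theta$ with all $A_l$ stable. Replace each $A_l$ by an iterated extension of line bundles $L_1,L_2,\dots$, whose degrees form the corresponding block of $\theta$. We choose them so that each $L_a\otimes L_{a+1}^{-1}$ is $\omega_X$ or $\omega_X(-x)$, and so that each extension of $L_{a+1}$ by $L_a$ is non-split. The filtration is the Harder--Narasimhan one, so every automorphism of the new bundle is a scalar times a unipotent one. Hence the new bundle is indecomposable, and the type has not changed.

Thus $U$ meets the Harder--Narasimhan stratum with coweight $\theta$. A general point of this stratum is split, because a general line bundle of degree $\ge2g-3\ge g-1$ has no $H^1$. So $U$ contains a split bundle of degree $\theta$.

Finally, $\CU_\theta-U$ is saturated. Indeed, each of its points specializes to a sum of stable bundles with the same Harder--Narasimhan coweight. All sums of stable bundles of the same ranks and degrees then lie in $\CU_\theta-U$. By Lemma~\ref{l:up}, $\CU_\theta-U$ is empty. \qed

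\section{Truncative substacks of a Harder--Narasimhan stratum} \label{s:split}

In this section we prove Proposition~\ref{p:split}. The genus is arbitrary.

\ssec{The semistable case}

\begin{lem} \label{l:ss}
Let $M$ be a connected reductive group, and let $\CV$ be the semistable locus in a connected component of $\Bun_M$. A non-empty closed truncative substack $\CZ\subset\CV$ contains every point of $\CV$.
\end{lem}

\begin{proof}
Suppose that it does not. Then $\CZ$ is nowhere dense. Choose a closed point $y\in\CZ$. The stack $\CV$ has a good moduli space \cite[Sect. 8]{AHH}, so $H=\Aut(y)$ is reductive, possibly disconnected. Let $R=H^1(X,\fm_y)$ be the tangent space at $y$, where $\fm=\on{Lie}(M)$.

\medskip

\noindent\emph{Step 1: a general $H$-orbit in $R$ is closed.} The vector bundle $\fm_y$ is semistable of degree $0$. So if $g=0$ then $R=0$. Let $g\ge1$. Each $H$-isotypic summand of $\fm_y$ has degree $0$, and the Riemann--Roch theorem gives an isomorphism of $H$-modules
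$$R\simeq\fh\oplus\fm^{\oplus(g-1)}.$$
Here $\fh=\on{Lie}(H)$, and $H$ acts on $\fm$ through the fiber of $y$ at a point of $X$.

Let $A\subset H$ be a maximal torus. A general point of $R$ is conjugate to a pair $(\xi,v)$, with $\xi\in\on{Lie}(A)$ regular and $v$ general. The orbit of $\xi$ under the neutral component of $H$ is closed and has stabilizer $A$. The $A$-orbit of $v$ is closed, because the set of weights of $A$ in $\fm$ is stable under negation. So the orbit of $(\xi,v)$ is closed.

It follows that a general fiber of $R\to R/\!/H$ is a single orbit.

\medskip

\noindent\emph{Step 2: a function vanishing on $\CZ$.} The stack $\CV$ is smooth and has affine diagonal. By the slice theorem \cite[Theorem 1.2]{AHR}, there is an affine \'etale neighborhood $S_0$ of the origin in $R/\!/H$ with the following property. Put $S=R\times_{R/\!/H}S_0$, and let $s\in S$ be the marked $H$-fixed point over $0\in R$. Then there is an affine \'etale map $S/H\to\CV$ taking $s$ to $y$.

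We can take $S_0$ connected. Then $S$ is connected, because $H$ fixes $s$. Being smooth, $S$ is irreducible.

Let $Z\subset S$ be the preimage of $\CZ$. It is a proper closed invariant subset containing $s$. Its image in $S_0=S/\!/H$ is closed, and is proper by Step 1. So some non-zero invariant function $\varphi$ on $S$ vanishes on $Z$. By (T2), the substack $Z/H\subset S/H$ is truncative.

\medskip

\noindent\emph{Step 3: a product.} View objects of $\Dmod(S/H)$ as right D-modules on $S$, and set $\Phi(\CM)=R\Gamma(S,\CM)^H$. The functor $\Phi$ commutes with products, because the forgetful functor to $\CO$-modules on $S/H$ has a left adjoint \cite[Sect. 6.3]{DG1}. If $\CM$ is supported on $Z/H$, then $\varphi$ acts locally nilpotently on the cohomology of $\Phi(\CM)$.

Let $\delta_s$ be the $\delta$-module at $s$. Then $\Phi(\delta_s)$ is the space of $H$-invariant functionals on $\CO(S)$ that kill some power of the maximal ideal of $s$. Since $\varphi^m$ is invariant and has a non-zero Taylor series at $s$, there is $\ell_m\in\Phi(\delta_s)$ with $\ell_m(\varphi^m)\ne0$. No power of $\varphi$ kills the element
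$$(\ell_m)_m\in\prod_m\Phi(\delta_s)=\Phi\Bigl(\prod_m\delta_s\Bigr).$$
So $\prod_m\delta_s$ is not supported on $Z/H$, which contradicts (T1).
\end{proof}

\ssec{Proof of Proposition~\ref{p:split}}

Let $\CY$ be the stratum, with maps $\mathsf q:\CY\to\CV$ and $\iota:\CV\to\CY$. Let $\CZ\subset\CY$ be non-empty, closed and truncative. Since every $z\in\CZ$ specializes to $\iota(\mathsf q(z))$, the substack $\CZ':=\iota^{-1}(\CZ)$ is non-empty. By Lemma~\ref{l:ss}, it suffices to show that $\CZ'$ is truncative in $\CV$.

For a closed embedding $i:\CZ\hookrightarrow\CY$, put $\Gamma_\CZ=i_{\dr,*}\circ i^!$. The functor $i_{\dr,*}$ preserves and detects compactness, so $\CZ$ is truncative if and only if $\Gamma_\CZ$ preserves compactness. By base change,
$$\Gamma_{\CZ'}\simeq\Gamma_{\CZ'}\circ\iota^!\circ\mathsf q^!\simeq\iota^!\circ\Gamma_\CZ\circ\mathsf q^!.$$
It remains to check that $\mathsf q^!$ and $\iota^!$ preserve compactness.

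The morphism $\mathsf q$ is smooth, and its fibers have unipotent automorphism groups. So $\mathsf q_{\dr,*}$ is continuous \cite[Sect. 10.2]{DG1}, and it is right adjoint to a shift of $\mathsf q^!$.

By \cite[Sect. 11.2]{DG2}, the monoid $\BA^1$ acts on $\CY$ so that $0$ acts as $\iota\circ\mathsf q$ and the action of $\BG_m$ is trivial. In this situation \cite[Corollary C.5.4]{DG2} says that $\iota^!$ is left adjoint to $\mathsf q^!$.

Thus both functors have continuous right adjoints, and so preserve compactness. \qed

\section{A product with dense support} \label{s:spread}

In this section we prove Proposition~\ref{p:spread}. By a D-module we now mean a left D-module in the heart of the t-structure. Pullback along smooth maps is normalized to be exact.

In Sects.~\ref{ss:Hitchin} and~\ref{ss:bundle} the group $G$ is non-trivial of \emph{adjoint type}, and $\theta=\eta-\nu$ with $\nu$ as in \eqref{e:minuscule}. We put $\CY=\CU_\theta$ and $n=\dim\CY$.

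\ssec{The quantized Hitchin system} \label{ss:Hitchin}

\sssec{}

Choose a square root $\omega_\CY^{1/2}$ of the canonical line bundle, see \cite[Sect. 4.4]{BD}. By a \emph{chart} we mean a smooth map $S\to\CY$ from a connected affine scheme, together with a trivialization of $\omega^{1/2}_\CY$ on $S$.

Let $C_S\subset T^*S$ be the annihilator of the image of the relative tangent bundle $T_{S/\CY}$. The fiber of $C_S$ at a point lying over a bundle $E$ is the space $H^0(X,\fg_E\otimes\omega_X)$ of Higgs fields. It has dimension $n+\dim\Aut(E)$.

Let $\CP$ be the D-module on $\CY$ such that
$$\Hom(\CP,\CM)=H^0(\CY,\CM\otimes\omega_\CY^{1/2}).$$
Its pullback to a chart is $\CalD_S/\CalD_S\cdot T_{S/\CY}$. Its endomorphisms are the global differential operators on $\omega_\CY^{1/2}$, see \cite[Sects. 1.1--1.2]{BD}.

The Hitchin base is a graded vector space of dimension $n$. Choosing homogeneous coordinates on it, we write the Hitchin map as $h=(h_1,\dots,h_n):C_S\to\BA^n$. We use the following results of Beilinson and Drinfeld \cite[Proposition 2.1.2, Sects. 2.2 and 3.3]{BD}.

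\begin{thm} \label{t:BD} \hfill

\smallskip

\noindent{\em(a)} For $m>0$, the locus of $E\in\Bun_G$ with $\dim\Aut(E)=m$ has codimension greater than $m$.

\smallskip

\noindent{\em(b)} There are endomorphisms $H_1,\dots,H_n$ of $\CP$ with the following property. On a chart $S$, the endomorphism $H_a$ is right multiplication by an operator $D_a\in\CalD_S$, whose principal symbol $\sigma_a$ restricts to $h_a$ on $C_S$. The Poisson brackets $\{\sigma_a,\sigma_b\}$ vanish on $C_S$.
\end{thm}

\begin{lem} \label{l:Poisson}
Let $S$ be a chart, and let $J\subset\CalD_S$ be a left ideal that contains the image of $T_{S/\CY}$ and satisfies $J\cdot D_a\subset J$ for all $a$. Suppose that the singular support of $\CalD_S/J$ dominates the Hitchin base. Then the support of $\CalD_S/J$ is all of $S$.
\end{lem}

\begin{proof}
Let $\Sigma\subset C_S$ be an irreducible component of the singular support that dominates $\BA^n$.

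Since $[D_a,J]\subset J$, the ideal $\on{gr}(J)$ is stable under the derivation $\{\sigma_a,-\}$. In characteristic $0$, the same then holds for its minimal primes. So the Hamiltonian vector fields $\xi_a$ of the functions $\sigma_a$ are tangent to $\Sigma$.

Let $L$ be the tangent space to $\Sigma$ at a general point. It is coisotropic by \cite{Ga}, so $L/L^\perp$ is a symplectic space of dimension $2(\dim\Sigma-\dim S)$. By generic smoothness, the forms $dh_a$ are linearly independent on $L$. They are given by symplectic pairing with the vectors $\xi_a\in L$. Hence the $\xi_a$ are linearly independent in $L/L^\perp$. By Theorem~\ref{t:BD}(b), they span an isotropic subspace. Therefore
$$\dim\Sigma\ge\dim S+n.$$

On the other hand, the part of $C_S$ lying over a proper closed subset of $S$ has dimension less than $\dim S+n$. To see this, stratify by $\dim\Aut(E)$ and use Theorem~\ref{t:BD}(a). So $\Sigma$ dominates $S$.
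\end{proof}

\ssec{A distinguished split bundle} \label{ss:bundle}

\sssec{}

Fix $x\in X$. Since $G$ is adjoint, $\rho$ is a coweight. Consider the $T$-bundles $\CF_0=\rho(\omega_X)$ and $\CF=\CF_0(-\nu\cdot x)$. The degree of $\CF$ is $\theta$, and for a positive root $\ca$ we have
$$\ca(\CF)=\omega_X^{\otimes\on{ht}(\ca)}(-\langle\nu,\ca\rangle\cdot x).$$
Let $E_\nu\in\CY$ be the $G$-bundle induced from $\CF$.

\begin{lem} \label{l:onto}
The Hitchin map $H^0(X,\fg_{E_\nu}\otimes\omega_X)\to\BA^n$ is surjective.
\end{lem}

\begin{proof}
Let $N$ be the unipotent radical of $B$, and let $e_-$ be the sum of non-zero root vectors for the negative simple roots. By \cite[Theorem 1.2]{Ko}, two elements of $e_-+\fb$ with the same invariants are $N$-conjugate. In particular, each element of $e_-+\fb$ is $N$-conjugate to an element of $e_-+\ft$.

Given a point of $\BA^n$, the Hitchin section provides a Higgs field $\phi\in H^0(X,\fg_{\CF_0}\otimes\omega_X)$ over it with values in $e_-+\fb$. Positive powers of $\omega_X$ have no base points. So, using the exponential map, every element of the fiber of $N_{\CF_0}$ at $x$ extends to a global section. After conjugating $\phi$ by such a section, we can assume that its positive root components vanish at $x$. By \eqref{e:minuscule}, $\phi$ is then regular as a section of $\fg_\CF\otimes\omega_X$.
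\end{proof}

\sssec{}

Since $\theta$ is regular, the Harder--Narasimhan stratum of $E_\nu$ is $\Bun_B^\theta$, and it is closed in $\CY$. Let $\CW\subset\Bun_B^\theta$ be the substack of $B$-bundles whose associated $T$-bundle is isomorphic to $\CF$. It is smooth and closed in $\CY$.

For a simple root, $\ca_i(\CF)$ is $\omega_X$ or $\omega_X(-x)$, so its $H^1$ is one-dimensional. For any other positive root, $\ca(\CF)$ has degree at least $4g-5>2g-2$, so its $H^1$ vanishes. Taking extension classes therefore gives a smooth morphism
$$\pi:\CW\to R/T,\qquad R:=\bigoplus_{i\in\Gamma_G}H^1(X,\ca_i(\CF)),$$
which is bijective on isomorphism classes of points.

The preimage of the origin is the classifying stack of $\Aut(E_\nu)$. Hence $E_\nu$ is a closed point of $\CY$. Let $\delta$ be the D-module on $\CY$ obtained as the direct image of $\CO$ from this classifying stack. It is irreducible. On a chart $S$, its singular support is the union of the fibers of $C_S$ at the points lying over $E_\nu$.

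\begin{lem} \label{l:section}
There is a surjection $\CP\to\delta$.
\end{lem}

\begin{proof}
Since $\delta$ is irreducible, it suffices to find a non-zero section of $\delta\otimes\omega_\CY^{1/2}$.

Let $\delta_0$ be the $\delta$-module at the origin of $R/T$. Then $\delta$ is the direct image of $\pi^*(\delta_0)$ from $\CW$. So $\delta\otimes\omega_\CY^{1/2}$ contains the $\CO$-submodule $\pi^*(\delta_0)\otimes\mathcal L$, where
$$\mathcal L:=\det(\on{Norm}_{\CW/\CY})\otimes\omega_\CY^{1/2}|_\CW.$$

The stack $\CW$ is the quotient of an affine space by an extension of $T$ by a unipotent group. (To get this presentation, trivialize $N_\CF$-torsors along a divisor of large degree.) So the line bundle $\mathcal L$ comes from a character of $T$, which we can compute at the point $E_\nu$.

The normal space to $\CW$ at this point is $H^1(X,\ft\otimes\CO_X)\oplus H^1(X,(\fg/\fb)_\CF)$. By the Riemann--Roch theorem, $T$ acts on its determinant by
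$$-\sum_{\ca>0}\bigl(\langle\theta,\ca\rangle+g-1\bigr)\cdot\ca.$$
The fiber of $\omega_\CY$ is $\det H^0(X,\fg_\CF)\otimes\det H^1(X,\fg_\CF)^{-1}$, and $T$ acts on it by
$$\sum_{\ca}\bigl(\langle\theta,\ca\rangle+1-g\bigr)\cdot\ca=2\sum_{\ca>0}\langle\theta,\ca\rangle\cdot\ca.$$
Hence the character of $\mathcal L$ is
$$-(g-1)\sum_{\ca>0}\ca=-\sum_im_i\ca_i,\qquad\text{with all }m_i\ge1.$$

Let $z_i$ be the coordinates on $R$; the weight of $z_i$ is $-\ca_i$. The module $\delta_0$ is the top local cohomology of $\CO_R$ at the origin. So it contains the non-zero element $\prod_iz_i^{-m_i}$, of weight $\sum_im_i\ca_i$. This element defines a non-zero section of $\pi^*(\delta_0)\otimes\mathcal L$.
\end{proof}

\ssec{Proof of Proposition~\ref{p:spread}}

\sssec{}

Now let $G$ be any connected reductive group and $\theta\in\Theta$. Let $M$ be the Levi with $\Gamma_M=I(\theta)$. If $M=T$, then all points of $\CS_\theta$ are split of degree $\theta$ by (S3), and we take $\CN=\CO$. So assume that $M\ne T$.

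Let $\bar\theta$ be the image of $\theta$ in the coweight lattice of $M_{ad}$. By \eqref{e:Theta} and the definition of $I(\theta)$, the pair $(M_{ad},\bar\theta)$ is of the kind considered in Sects.~\ref{ss:Hitchin} and~\ref{ss:bundle}. We use the notation $\CY$, $\CP$, $E_\nu$, $\delta$ for this pair. By (S2), we have a smooth morphism
$$f:\CS_\theta\to\CU^M_\theta\to\CY.$$
Its image contains $E_\nu$, because every $T/Z(M)$-bundle of degree $\bar\theta$ lifts to a $T$-bundle of degree $\theta$.

Put $\CN=f^*(\delta)$. A point of $\CU_\theta^M$ lying over $E_\nu$ reduces to $T$, with degree $\theta$. By (S3), all points of $f^{-1}(E_\nu)$ are therefore split of degree $\theta$. This proves property (a).

\sssec{}

Consider the product $\prod\CN$ in $\Dmod(\CS_\theta)$, indexed by the set $\Hom(f^*(\CP),\CN)$. It lives in non-negative degrees, and its zeroth cohomology is the product in the abelian category of D-modules. Let $\CQ$ be the image of the tautological map
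$$f^*(\CP)\to H^0\Bigl(\prod\CN\Bigr).$$
To prove property (b), it suffices to show that $\CQ$ has dense support.

The kernel of this map is the largest submodule of $f^*(\CP)$ that is killed by every morphism to $\CN$. So it is stable under all endomorphisms of $f^*(\CP)$, and in particular under the $f^*(H_a)$. Moreover, $\CQ$ surjects onto $\CN$, by Lemma~\ref{l:section}.

Choose a smooth map $S\to\CS_\theta$ whose composition with $f$ is a chart containing a point $s$ over $E_\nu$. By the above, the pullback of $\CQ$ to $S$ is $\CalD_S/J$, where $J$ contains the image of $T_{S/\CY}$ and $J\cdot D_a\subset J$. Its singular support contains that of the pullback of $\delta$, and hence the whole fiber of $C_S$ at $s$. By Lemma~\ref{l:onto}, it dominates the Hitchin base.

By Lemma~\ref{l:Poisson}, the support of $\CQ$ contains the image of $S$. This support is closed, because $\CQ$ is coherent. Since $\CS_\theta$ is irreducible, the support is all of $\CS_\theta$. \qed

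\begin{thebibliography}{AHH}

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, {\em Existence of moduli spaces for algebraic stacks}, Invent. Math. {\bf 234} (2023), 949--1038.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, {\em A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. {\bf 191} (2020), 675--738.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, {\em Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint. Announced in {\em Quantization of Hitchin's fibration and Langlands' program}, in: Algebraic and Geometric Methods in Mathematical Physics, Kluwer (1996), 3--7.

\bibitem[Br]{Br} B.~Broer, {\em Line bundles on the cotangent bundle of the flag variety}, Invent. Math. {\bf 113} (1993), 1--20.

\bibitem[BPT]{BPT} C.~Bu, T.~P\u{a}durariu and Y.~Toda, {\em Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, {\em On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. {\bf 23} (2013), 149--294.

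\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, {\em Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Cambridge J. Math. {\bf 3} (2015), 19--125; arXiv:1112.2402.

\bibitem[Ga]{Ga} O.~Gabber, {\em The integrability of the characteristic variety}, Amer. J. Math. {\bf 103} (1981), 445--468.

\bibitem[HH]{HH} T.~Hausel and N.~Hitchin, {\em Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. {\bf 228} (2022), 893--989.

\bibitem[Ka]{Ka} R.~Kashyap, {\em Failure of compact generation for D-modules on the stack of $G$-bundles with principal level structure}, arXiv:2612.48736.

\bibitem[Ko]{Ko} B.~Kostant, {\em On Whittaker vectors and representation theory}, Invent. Math. {\bf 48} (1978), 101--184.

\bibitem[Na]{Na} T.~Nam, {\em $\Dmod(\Bun_G^{\mathrm I})$ is compactly generated}, arXiv:2411.03057.

\end{thebibliography}

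\end{document}
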